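# The planar Kontsevich model with an arbitrary polynomial potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosse, Hock and Wulkenhaar computed the planar two-point function of the Hermitian matrix model $\exp(-N\operatorname{Tr}(E\Phi^2+P(\Phi)))\,d\Phi$ for $P=\frac\lambda4\Phi^4$. We compute it for every polynomial $P$, in terms of an explicit rational curve. For even $P$ that is convex and increasing as a function of $\Phi^2$, we prove that the solution is the large-$N$ limit of the actual integral at every coupling strength, and that its defining equation has exactly one solution.

## 1. Introduction and results

Let $E$ be a positive diagonal $N\times N$ matrix and $P$ a real polynomial. On Hermitian matrices consider
$$Z^{-1}\exp\big(-N\operatorname{Tr}(E\Phi^2+P(\Phi))\big)\,d\Phi .\tag{1}$$
We write $\langle\cdot\rangle$ for the expectation and $\operatorname{tr}=N^{-1}\operatorname{Tr}$.

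### Previous results

The planar limit of (1) has been solved in three cases.

* Scalar $E$: Brézin, Itzykson, Parisi and Zuber [5].
* Cubic $P$, which is Kontsevich's model: Makeenko and Semenoff [14].
* $P=\frac\lambda4\Phi^4$: Grosse, Hock and Wulkenhaar [9], with a second proof by Schürmann and Wulkenhaar [16].

In [9] the $1/N$ expansion is formal. The parameters of the solution are obtained from the implicit function theorem near $\lambda=0$, or explicitly for special spectra. The resulting curve underlies the higher-genus work [4, 13].

For general $P$, Borot and Wulkenhaar [3] showed that $Z$ is a BKP tau function. Averages of odd traces were studied in [6]. Hock, Lindner and Wulkenhaar [12] recently gave a Fock space description for general $P$. Their spectral curve is defined implicitly, and they solve for it only in the quartic case.

### Arbitrary potentials

We say that $E$ has *finite spectrum* if its eigenvalues are $0<e_1<\dots<e_d$, with multiplicities $n_k$ such that $n_k/N\to r_k>0$. For $i\ne j$ with $E_{ii}=e_k$ and $E_{jj}=e_l$, put
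$$m_{k,n}=\lim_{N\to\infty}\langle(\Phi^n)_{ii}\rangle,\qquad G_{kl}=\lim_{N\to\infty}N\langle\Phi_{ij}\Phi_{ji}\rangle,$$
$$a_k(w)=\sum_{n\ge0}\frac{m_{k,2n}}{w^{n+1}},\qquad b_k(w)=\sum_{n\ge0}\frac{m_{k,2n+1}}{w^{n+1}}.$$
If $P=gP_0$, the *planar series* of these quantities are obtained by expanding in $g$ with Wick's theorem and taking the limit term by term. Define polynomials $A,B$ and series $b,y$ by
$$P'(x)=xA(x^2)+B(x^2),\qquad b=\sum_kr_kb_k,\qquad y=B-2b .$$

For parameters $\varepsilon_1,\dots,\varepsilon_d,\varrho_1,\dots,\varrho_d,c$, put
$$u(z)=\frac{c^2}{z^2}+\sum_{k=1}^d\frac{2\varepsilon_k\varrho_k}{\varepsilon_k^2-z^2}.\tag{2}$$
Let $\phi(z)=c/z+O(z)$ be the square root of $u$ near $z=0$. Writing $\operatorname{pp}_a$ for the principal part at $z=a$, define the rational function
$$R(z)=z-\frac{A(0)}2-\sum_{k=1}^d\operatorname{pp}_{-\varepsilon_k}A(u(z))-\operatorname{pp}_0\frac{P'(\phi(z))}{2\phi(z)}.\tag{3}$$
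The parameters are fixed by
$$R(\varepsilon_k)=e_k,\qquad \varrho_kR'(\varepsilon_k)=r_k,\qquad \big(2\phi R+P'(\phi)\big)\big|_{z=0}=0.\tag{4}$$
For large $|w|$, let $z_j(w)$ be the solution of $u(z)=w$ near $\varepsilon_j$, and let $z_0(w)$ be the solution of $\phi(z)=\sqrt w$ near $0$. Expansions at $z=0$ are read in the variable $t=z/c$. They then make sense also for $c=0$ (see §4).

**Theorem A.** *Let $E$ have finite spectrum and let $P=gP_0$, where $P_0$ is any real polynomial. There are $g_0,L>0$ such that the following holds for $|g|<g_0$.*

*(a) The system (4) has a unique solution near $(\varepsilon,\varrho,c)=(e,r,0)$. It is holomorphic in $g$.*

*(b) The planar series converge. For $|w|\ge L$ and $k\neq l$, their sums are*
$$a_k(w)=\frac{e_k-R(z_k(w))}{r_k}\prod_{j\ne k}\frac{e_k-R(z_j(w))}{e_k-e_j},\tag{5}$$
$$b(w)=\sqrt w\,R(z_0(w))+\tfrac12P'(\sqrt w),\qquad b_k=-\Big[\frac{y\,a_k}{2e_k+A}\Big]_-,\tag{6}$$
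$$G_{kl}=\frac1{2\pi i}\oint_{|w|=L}\frac{S_{kl}(w)\,dw}{e_k+e_l+A(w)},\qquad S_{kl}=w\,a_ka_l-b_kb_l-y\,\frac{a_kb_l-a_lb_k}{e_k-e_l},\tag{7}$$
$$r_kG_{kk}=m_{k,2}-m_{k,1}^2-\sum_{l\ne k}r_lG_{kl}.\tag{8}$$
*The product in (5) runs over $1\le j\le d$, and $[\,\cdot\,]_-$ keeps the negative powers of the Laurent series on $|w|=L$.*

*(c) Every $G_{kl}$ and every $m_{k,n}$ is a rational expression in $\varepsilon,\varrho,c$ and the coefficients of $P$.*

*(d) If $P_0$ has even degree and positive leading coefficient and $0\le g<g_0$, the limits exist for the integral (1) itself and are given by (b).*

### Arbitrary coupling strength

Now assume:

**(H)** $P$ is even, $A(0)=0$, and $A$ is strictly increasing on $[0,\infty)$.

This covers every $P=\sum_{n\ge2}\lambda_nx^{2n}\neq0$ with $\lambda_n\ge0$. For a nonzero finite positive measure $\varrho$ with compact support in $(0,\infty)$, put
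$$u(z)=\int\frac{2\varepsilon\,d\varrho(\varepsilon)}{\varepsilon^2-z^2},\qquad R(z)=z-\frac1\pi\int_0^\infty\frac{z\,A(u(it))}{z^2+t^2}\,dt\quad(\operatorname{Re}z>0).\tag{9}$$
As $t$ runs over $[0,\infty)$, $u(it)$ decreases from $u_*=u(0)$ to $0$. Define $\mu$ on $(0,u_*]$ by $\pi\mu(u(it))=\operatorname{Im}R(it)$. For $e,e'>0$ put
$$a(e;w)=\frac1w\exp\Big(\frac1\pi\int_0^{u_*}\arctan\Big(\frac{\pi\mu(v)}{e+A(v)/2}\Big)\frac{dv}{w-v}\Big),\tag{10}$$
$$G(e,e')=\frac1{2\pi i}\oint\frac{w\,a(e;w)\,a(e';w)}{e+e'+A(w)}\,dw.\tag{11}$$
The contour encircles $[0,u_*]$ and no zero of the denominator.

**Theorem B.** *Assume (H). Let the spectra of the matrices $E=E_N$ lie in a fixed interval $[e_-,e_+]\subset(0,\infty)$, and let their spectral distributions converge weakly to $\nu$.*

*(a) There is exactly one $\varrho$ such that, for all continuous $f$,*
$$\int f(R(\varepsilon))\,R'(\varepsilon)\,d\varrho(\varepsilon)=\int f\,d\nu .\tag{12}$$

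*(b) For this $\varrho$, all $n\geq0$ and all continuous $f,f_1,f_2$, the integral (1) satisfies, as $N\to\infty$,*
$$\langle\operatorname{tr}\Phi^{2n}\rangle\to\int_0^{u_*}v^n\mu(v)\,dv,\qquad \langle\operatorname{tr}f(E)\Phi^{2n}\rangle\to\int f(e)\,[w^{-n-1}]a(e;w)\,d\nu(e),$$
$$\langle\operatorname{tr}f_1(E)\Phi f_2(E)\Phi\rangle\to\iint f_1(e)f_2(e')\,G(e,e')\,d\nu(e)\,d\nu(e').$$

*(c) For finite spectrum, $\varrho=\sum\varrho_k\delta_{\varepsilon_k}$, and (9) coincides with (2), (3) at $c=0$. Moreover $G_{kl}=G(e_k,e_l)$, and both (5) and Theorem A(c) hold with no smallness assumption.*

Theorem A extends the main theorem of [9] from the quartic to all polynomial potentials. Theorem B strengthens it even in the quartic case: the formula of [9] is the limit of the convergent integral for every $\lambda>0$ (see §7). We do not treat higher genus or the renormalisation of unbounded $E$. Outside (H), our result concerns small coupling.

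**Origin of the methods.** Identity (17) below is a form of the Ward identity of [7]. Proposition 3 plays the role of the master loop equation of the two-matrix model [8]. Section 2 adapts arguments of [10]. The curve $\gamma$ in §§5–6 is suggested by Matytsin's analysis of spherical integrals [15]. The uniqueness proof is modelled on Baiocchi's treatment of the dam problem [1].

## 2. The large-$N$ limit

Let $E$ have finite spectrum, with spectral projections $p_k$. Let $\mathcal A$ be the algebra with basis the *words* $p_{k_0}\Phi p_{k_1}\cdots\Phi p_{k_n}$, where $n$ is the degree. Let $\partial:\mathcal A\to\mathcal A\otimes\mathcal A$ be the derivation with $\partial\Phi=1\otimes1$ and $\partial p_k=0$. We study traces $\tau$ on $\mathcal A$ with $\tau(p_k)=r_k$ and
$$\tau\big((E\Phi+\Phi E+P'(\Phi))\,Q\big)=(\tau\otimes\tau)(\partial Q)\qquad(Q\in\mathcal A).\tag{13}$$

Integration by parts gives (13) at finite $N$, with $\langle\operatorname{tr}\rangle$ on the left and $\langle\operatorname{tr}\otimes\operatorname{tr}\rangle$ on the right. By the usual genus expansion, traces factorise termwise as $N\to\infty$. So the planar series of $\langle\operatorname{tr}\rangle$ satisfies (13).

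The measure (1) is invariant under unitaries commuting with $E$. Also $\operatorname{Var}\Phi_{ii}=O(1/N)$, both termwise and in the setting of Lemma 1. Hence
$$\tau(p_k\Phi^n)=r_km_{k,n},\qquad \tau(p_k\Phi p_l\Phi)=r_kr_lG_{kl}+\delta_{kl}r_km_{k,1}^2.\tag{14}$$
Summing over $l$ gives (8).

We use three known facts about a probability measure $\mathbb P\propto e^{-V}$ on Euclidean space with $\operatorname{Hess}V\ge\kappa>0$.

* The Poincaré inequality $\operatorname{Var}f\le\kappa^{-1}\mathbb E|\nabla f|^2$ [2].
* The Wasserstein bound $W_2(\mathbb Q,\mathbb P)^2\le\kappa^{-2}\int|\nabla\log\frac{d\mathbb Q}{d\mathbb P}|^2d\mathbb Q$. It combines the Talagrand and logarithmic Sobolev inequalities [2].
* Hargé's inequality [11]: $\mathbb Ef(X-\mathbb EX)\le\mathbb Ef(Y)$ for convex $f$, where $X\sim\mathbb P$ and $Y$ is centred Gaussian with covariance $\kappa^{-1}I$.

**Lemma 1.** *Suppose $2e_1+P''\ge m>0$ on $\mathbb R$. There is $K$, depending only on $m$, $\min r_k$ and a bound for $|P'(0)|$, such that $\limsup_N\langle\|\Phi\|^n\rangle\le K^n$ for all $n$. Every subsequence of $\langle\operatorname{tr}\rangle$ has a limit point, and every limit point is a positive trace satisfying (13). For even $P$, the norm bound holds with $K=2/\sqrt m$ for any $E\ge e_1$.*

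*Proof.* The trace of a convex function of $\Phi$ is convex, and so is $\operatorname{Tr}(E-e_1)\Phi^2$. Thus the three facts apply with $\kappa=mN$.

Integration by parts gives
$$1=\langle\operatorname{tr}(2E\Phi^2+\Phi P'(\Phi))\rangle\ge m\langle\operatorname{tr}\Phi^2\rangle+P'(0)\langle\operatorname{tr}\Phi\rangle,$$
so $\langle\operatorname{tr}\Phi^2\rangle$ is bounded. By invariance, $\langle\Phi\rangle$ is a linear combination of the $p_k$. Hence $\|\langle\Phi\rangle\|^2\le\langle\operatorname{tr}\Phi^2\rangle/\min_k(n_k/N)$. For even $P$ we have $\langle\Phi\rangle=0$.

Hargé's inequality and the standard GUE norm bound give $\limsup\langle\|\Phi-\langle\Phi\rangle\|^n\rangle^{1/n}\le2/\sqrt m$. This proves the norm bound and hence compactness. The Poincaré inequality gives $\operatorname{Var}\operatorname{tr}Q=O(N^{-2})$, so (13) holds in the limit. ∎

**Lemma 2.** *For $P=gP_0$ and small $|g|$, the planar series of $\langle\operatorname{tr}\rangle$ converges. Its sum is a trace satisfying (13), and it grows at most exponentially in the degree, uniformly in $g$. In the situation of Theorem A(d), it equals $\lim_N\langle\operatorname{tr}\rangle$.*

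*Proof.* For a word $Q$ beginning with $p_l$, apply (13) to $Qp_k$:
$$(e_k+e_l)\,\tau(p_k\Phi Q)=(\tau\otimes\tau)(\partial(Qp_k))-g\,\tau(p_kP_0'(\Phi)Q).$$
Together with $\tau(p_k)=r_k$, this is a fixed point equation $\tau=\tau^0+\mathcal B(\tau,\tau)+g\mathcal L\tau$ for a linear functional on $\mathcal A$. Use the norm
$$\|\tau\|=\sum_n\theta^n\max_{\deg W=n}|\tau(W)|,$$
with the maximum taken over words. Then $\|\tau^0\|\le1$, $\|\mathcal B\|\le\theta^2/(2e_1)$, and $\mathcal L$ is bounded.

Choose $\theta$ small and then $g$ small. The right side becomes a contraction of the ball of radius 2, and its fixed point is holomorphic in $g$. The equation determines a formal solution uniquely, by induction on the order in $g$ and then on the degree. So the Taylor series of the fixed point is the planar series.

In case (d), $P_0''$ is bounded below. For small $g\geq0$, Lemma 1 therefore applies with $m=e_1$ and with $K$ independent of $g$. If $\theta\le1/(2K)$, every limit point lies in the ball and so equals the fixed point. ∎

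## 3. A closed system of loop equations

Let $\tau$ be a trace satisfying (13), of at most exponential growth. Put $w=x^2$, $s=(w-\Phi^2)^{-1}$ and
$$s_\pm=(\pm x-\Phi)^{-1}=(\pm x+\Phi)s,$$
all expanded at $x=\infty$. Then $\tau(p_ks)=r_ka_k$ and $\tau(p_k\Phi s)=r_kb_k$. We also have
$$s_-(E\Phi+\Phi E)s_+=-s_-E-Es_+,\qquad s_+s_-=-s,$$
$$\partial s_\pm=s_\pm\otimes s_\pm,\qquad \tau(s_++s_-)=2b.$$
Therefore (13) with $Q=s_+Ms_-$ reads
$$\tau\big((s_-E+Es_++(P'(\Phi)-2b)s)\,M\big)=-(\tau\otimes\tau)(s_+\,\partial M\,s_-).\tag{15}$$

From now on $A$ and $B$ stand for $A(w)$ and $B(w)$. We have $(P'(\Phi)-2b)s=A\Phi s+ys-T$, where
$$T=\frac{(A(w)-A(\Phi^2))\Phi+B(w)-B(\Phi^2)}{w-\Phi^2}$$
is a polynomial in $w$ and $\Phi$. Put
$$X_{kl}=\frac{\tau(p_ksp_l\Phi)}{r_kr_l},\quad Y_{kl}=\frac{\tau(p_k\Phi sp_l\Phi)}{r_kr_l},\quad T_k=\frac{\tau(p_kT)}{r_k},\quad T_{kl}=\frac{\tau(p_kTp_l\Phi)}{r_kr_l}.$$
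The last two are polynomials in $w$.

In (15), first take $M=p_k$. Then take $M=p_l\Phi p_k$ and separate the parts odd and even in $x$. This gives, for all $k,l$,
$$(2e_k+A)\,b_k+y\,a_k=T_k,\tag{16}$$
$$(e_k-e_l)\,X_{kl}=a_kb_l-a_lb_k,\tag{17}$$
$$(e_k+e_l+A)\,Y_{kl}+y\,X_{kl}=w\,a_ka_l-b_kb_l+T_{kl}.\tag{18}$$

**The two-point function.** For $k\ne l$ these equations give $(e_k+e_l+A)Y_{kl}=S_{kl}+T_{kl}$, and (14) gives $Y_{kl}=G_{kl}/w+O(w^{-2})$. Take a contour enclosing the singularities of $Y_{kl}$ and no zero of $e_k+e_l+A$. Divide by $e_k+e_l+A$ and integrate. The term $T_{kl}$ drops out, and we obtain (7).

If $P$ is even and $\tau$ is invariant under $\Phi\mapsto-\Phi$, then $b_k=y=0$. The same argument then covers $k=l$ as well, with $S_{kl}=wa_ka_l$.

**The master equation.** Define $\chi(\zeta)=\prod_k(e_k-\zeta)$, $\chi_k=\prod_{j\ne k}(e_j-e_k)$, and
$$F(w,\zeta)=1-\sum_k\frac{r_ka_k(w)}{e_k-\zeta},\qquad \mathcal F(w,\zeta)=\chi(\zeta)F(w,\zeta).$$
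Note that $\mathcal F(w,e_k)=-r_k\chi_ka_k(w)$.

**Proposition 3.** *The function*
$$\mathcal E(w,\eta)=(4w\eta^2-y^2)\;\mathcal F(w,\eta-\tfrac A2)\;\mathcal F(w,-\eta-\tfrac A2)\tag{19}$$
*is a polynomial in $w$ and $\eta$.*

*Proof.* Put $\zeta_\pm=\pm\eta-A/2$, $F_\pm=F(w,\zeta_\pm)$ and $H_\pm=\sum_kr_kb_k/(e_k-\zeta_\pm)$. Since $2e_k+A=2(e_k-\zeta_\pm)\pm2\eta$, summing (16) against $r_k/(e_k-\zeta_\pm)$ gives
$$\pm2\eta H_\pm-yF_\pm=\sum_k\frac{r_kT_k}{e_k-\zeta_\pm}-B=:\pi_\pm .$$

Let a bar denote summation against $r_kr_l/((e_k-\zeta_+)(e_l-\zeta_-))$. We have
$$e_k-e_l=(e_k-\zeta_+)-(e_l-\zeta_-)+2\eta,\qquad e_k+e_l+A=(e_k-\zeta_+)+(e_l-\zeta_-).$$
Moreover $\sum_lr_lX_{kl}=b_k$ and $\sum_lr_lY_{kl}=wa_k-1$, and likewise for sums over the first index. So (17) and (18) become
$$2\eta\bar X=H_+F_--H_-F_+,$$
$$wF_+F_--H_+H_--y\bar X=w-\sum_k\frac{r_k}{e_k-\zeta_+}-\sum_k\frac{r_k}{e_k-\zeta_-}-\bar T=:\pi_0 .$$

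In the combination $4\eta^2\pi_0-\pi_+\pi_-$, all terms containing $H_\pm$ cancel:
$$4\eta^2\pi_0-\pi_+\pi_-=(4w\eta^2-y^2)F_+F_-.$$
By the explicit formulas for $\pi_0$ and $\pi_\pm$, the left side becomes a polynomial after multiplication by $\chi(\zeta_+)\chi(\zeta_-)$. ∎

**Lemma 4.** *Let $P=gP_0$. There is at most one family*
$$a_k\in w^{-1}+w^{-2}\mathbb C[[w^{-1},g]],\qquad b_k\in w^{-1}\mathbb C[[w^{-1},g]]$$
*such that, with $y=B-2\sum r_kb_k$, neither (19) nor the left side of (16) contains negative powers of $w$.*

*Proof.* Suppose two families first differ at order $g^m$. At that order write
$$\Delta a_k=\alpha_kw^{-n-1}+O(w^{-n-2}),\qquad \Delta b_k=\beta_kw^{-n}+O(w^{-n-1}),$$
with $n\ge1$ and $(\alpha,\beta)\ne0$. At $g=0$, both families have $A=B=0$, $y=O(1/w)$ and $F=1+O(1/w)$.

The coefficient of $g^mw^{-n}$ in the difference of the left sides of (16) is therefore $2e_k\beta_k$. In the difference of the expressions (19) it is
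$$-4\eta^2\chi(\eta)\chi(-\eta)\sum_kr_k\alpha_k\Big(\frac1{e_k-\eta}+\frac1{e_k+\eta}\Big).$$
Both must vanish. Hence $\alpha=\beta=0$, a contradiction. ∎

## 4. Proof of Theorem A

**Part (a).** Let $\Lambda$ be the ring of polynomials in $c$, $\varrho_k$, $\varepsilon_k^{\pm1}$, $(\varepsilon_k\pm\varepsilon_l)^{-1}$ for $k\neq l$, and the coefficients of $P$. Write $u=c^2/z^2+\tilde u$ and $z=ct$. Then
$$\phi=t^{-1}\big(1+t^2\tilde u(ct)\big)^{1/2}$$
is an odd Laurent series in $t$ with coefficients in $\Lambda$. The last term of (3) is thus a polynomial in $1/t=c/z$ over $\Lambda$. It follows that the left sides of (4), and the expansion of $R$ in $t$, have coefficients in $\Lambda$. In particular they make sense at $c=0$.

We have $P'(\phi)/(2\phi)=A(u)/2+B(u)/(2\phi)$, where the first summand is even in $z$ and the second is odd. The partial fraction decomposition of the even function $A(u(z))$ therefore gives $R(z)+R(-z)=-A(u(z))$. In other words,
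$$h(z):=R(z)+\tfrac12A(u(z))$$
is odd.

By (3), the odd series $h+B(u)/(2\phi)=R+P'(\phi)/(2\phi)$ has no pole at $t=0$. Hence $2\phi R+P'(\phi)$ is an even power series in $t$. The last condition in (4) says that its constant term vanishes.

At $g=0$ we have $R(z)=z$, and (4) reads $\varepsilon_k=e_k$, $\varrho_k=r_k$, $2c=0$. The implicit function theorem gives (a).

**Parts (b) and (d).** Choose $L$ large and then $g_0$ small. We may assume that the series of §3 and the functions $R(z_j(w))$ converge for $|w|\ge L/2$, and that $|A(w)|<e_1$ for $|w|\le2L$. By Lemma 2 and §3, only (5) and (6) remain to be proved.

Denote their right sides by $\hat a_k,\hat b,\hat b_k$, where $\hat b_k$ is computed from $\hat a_k$ and
$$\hat y=B-2\hat b=-2\sqrt w\,h(z_0).$$
These functions are holomorphic in $g$. We verify the hypotheses of Lemma 4.

Since $z_k=\varepsilon_k-\varrho_k/w+O(w^{-2})$, the first two conditions in (4) give $\hat a_k=w^{-1}+O(w^{-2})$. The third shows that $\hat b$ is a series in $1/w$ without constant term. By partial fractions, (5) is equivalent to
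$$\hat{\mathcal F}(w,\zeta)=\prod_{j=1}^d(R(z_j)-\zeta),\qquad\text{that is,}\qquad \hat{\mathcal F}(w,\eta-\tfrac A2)=\prod_{j=1}^d(h(z_j)-\eta).$$

For the moment regard $\varepsilon,\varrho,c$ as free parameters with $c\ne0$, and define $\hat{\mathcal F}$ by this product. As a function of $z^2$, $u$ has degree $d+1$, and $z_0^2,\dots,z_d^2$ are all the roots of $u=w$. Vieta's formula gives $\sqrt w\prod_{j=0}^dz_j=C$, where $C=c\prod_k\varepsilon_k$. Therefore
$$\hat{\mathcal E}(w,\eta)=-4C^2\prod_{j=0}^d\frac{h(z_j)^2-\eta^2}{z_j^2},\qquad \hat y\,\hat{\mathcal F}(w,-\tfrac A2)=-2C\prod_{j=0}^d\frac{h(z_j)}{z_j}.\tag{20}$$

Both $h(z)/z$ and $1/z^2$ are rational functions of $z^2$ whose poles on the sphere are poles of $u$. The right sides of (20) are symmetric in the roots, so they are rational in $w$. They have no finite poles, so they are polynomials in $w$. The Laurent coefficients of the left sides lie in $\Lambda$, so these are polynomials also when $c=0$.

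Now impose (4) again and divide the second polynomial by $\chi(-A/2)$. This shows that
$$\hat y-2\sum_kr_k\frac{\hat y\,\hat a_k}{2e_k+A}$$
extends holomorphically to $|w|\le L$. Applying $[\,\cdot\,]_-$ gives $\hat b=\sum r_k\hat b_k$.

Finally, $(2e_k+A)\hat b_k+\hat y\hat a_k$ has no negative powers, by the definition of $\hat b_k$. Lemma 4 now gives $\hat a_k=a_k$ and $\hat b_k=b_k$.

**Part (c).** By (4), $e_k$ and $r_k$ are rational in the parameters. By (5) and (6), so are the Laurent coefficients at infinity of $a_k$ and $y$. The same then holds for the coefficients of the polynomials (20).

Let $\mathcal O$ be the ring of functions holomorphic for $L\le|w|<\infty$ and meromorphic at infinity. Let $D$ be a polynomial with no zero in $|w|\le L$. Suppose that $f\in\mathcal O$ is congruent to a polynomial $\Pi$ modulo $D\mathcal O$. Then $[f/D]_-=[(f-\Pi)/D]_-$, and the right side can be computed by expanding at infinity. Each of its coefficients is thus rational in those of $f$, $\Pi$ and $D$.

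We apply this twice. Modulo $D=2e_k+A$,
$$-r_k\chi_k\,y\,a_k\equiv y\,\mathcal F(w,-A/2),$$
and the right side is a polynomial. By (6), the coefficients of $b_k$ are rational in the parameters. By (16), so are those of $T_k$.

Next let $\delta=e_k-e_l\ne0$. Modulo $D=e_k+e_l+A$ we have $T_k\equiv\delta b_k+ya_k$ and $T_l\equiv-\delta b_l+ya_l$. Hence
$$\delta^2S_{kl}\equiv T_kT_l+(w\delta^2-y^2)a_ka_l\equiv T_kT_l+\frac{\mathcal E(w,\delta/2)}{r_kr_l\chi_k\chi_l}.$$
This is again a polynomial, so (7) and (8) give (c). ∎

## 5. Uniqueness in Theorem B

Assume (H) in this section and the next. Given a function $\mu$ on $(0,u_*]$, write
$$\gamma(v)=-\tfrac12A(v)+i\pi\mu(v),$$
$$\Omega=\{\operatorname{Re}\zeta\ge0\}\cup\{-\tfrac12A(v)+i\beta:\ 0<v<u_*,\ |\beta|<\pi\mu(v)\}.$$
Suppose that $\mu$ is continuous, positive on $(0,u_*)$, zero at $u_*$, and tends to $\infty$ at $0$. Then $\Omega$ is a Jordan domain in the sphere, bounded by $\gamma$, $\bar\gamma$ and $\infty$.

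**Lemma 5.** *For any $\varrho$ as in (9), $R$ is holomorphic near the closed right half-plane, and $R(z)-z$ is holomorphic and zero at infinity. We have $R(it)=\gamma(u(it))$ for $t\geq0$, and $R$ maps the right half-plane conformally onto $\Omega$. For $z>0$,*
$$R'(z)\ge1,\qquad z-\tfrac12A(u_*)\le R(z)\le z.$$

*Proof.* We have
$$z-R(z)=\frac1{2\pi i}\int_{i\mathbb R}\frac{A(u(z'))}{z-z'}\,dz'.\tag{21}$$
The contour can be deformed to a loop around $-\operatorname{supp}\varrho$. This proves the first assertion. For $\varrho=\sum_{k=1}^d\varrho_k\delta_{\varepsilon_k}$, it also gives (3) with $c=0$.

The real part of (21) is a Poisson integral, so $\operatorname{Re}R(it)=-A(u(it))/2$. The measure $d\omega(t)=-dA(u(it))$ on $(0,\infty)$ is positive and has mass $A(u_*)$. Integration by parts gives
$$R(z)=z-\frac1\pi\int_0^\infty\arctan(t/z)\,d\omega(t).$$
This yields the inequalities for $z>0$. It also yields $\operatorname{Im}R(z)\ge\operatorname{Im}z$ in the first quadrant.

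Hence $\mu$ has the properties listed above, and $R$ maps $i\mathbb R\cup\{\infty\}$ bijectively onto $\partial\Omega$. Since $\operatorname{Re}R$ is bounded below, the argument principle shows that $R$ is a conformal map onto $\Omega$. ∎

**Proposition 6.** *Equation (12) has at most one solution.*

*Proof.* Take two solutions and label their data by $j=1,2$. Put $U_j=u_j\circ R_j^{-1}$. Then $U_j(\gamma_j(v))=v$, and $\operatorname{Im}U_j>0$ in the upper half of $\Omega_j$. By (12),
$$u_j(z)-\int\frac{d\nu(e)}{e-R_j(z)}=\int\Big(\frac1{\varepsilon+z}+\frac1{\varepsilon-z}-\frac{R_j'(\varepsilon)}{R_j(\varepsilon)-R_j(z)}\Big)d\varrho^{(j)}(\varepsilon).$$
This is holomorphic for $\operatorname{Re}z>0$, because $R_j$ is injective there. So $U_1-U_2$ is holomorphic on $\Omega_1\cap\Omega_2$.

Define $\Psi_j(R_j(z))=\operatorname{Re}\int_\infty^zu_j\,dR_j$, integrating in the first quadrant. Then $\Psi_j$ vanishes at infinity. Writing $\beta=\operatorname{Im}\zeta$, we have
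$$\partial_\beta\Psi_j=-\operatorname{Im}U_j,\qquad \Psi_j(\gamma_j(v))=-\frac12\int_0^vxA'(x)\,dx .$$
The last expression does not depend on $j$. The difference $\Psi=\Psi_1-\Psi_2$, extended by reflection, is the real part of a primitive of $U_1-U_2$. It is harmonic on $\Omega_1\cap\Omega_2$ and continuous on the closure.

Suppose $\Psi$ has a positive maximum. It is attained at a boundary point $\zeta_0$ with $\operatorname{Im}\zeta_0\ge0$. There are three cases.

* $\zeta_0=\gamma_1(v)$. Then $\zeta_0$ lies at or vertically below $\gamma_2(v)$. Hence $\Psi(\zeta_0)=\Psi_2(\gamma_2(v))-\Psi_2(\zeta_0)\le0$.
* $\zeta_0=\gamma_2(v)$ lies in $\Omega_1$ and is not real. Then $\partial_\beta\Psi(\zeta_0)=-\operatorname{Im}U_1(\zeta_0)<0$. So $\Psi$ increases as we move down into the domain.
* $\zeta_0=\gamma_2(u_2(0))$ lies in $\Omega_1$. Then $u_2(0)<u_1(0)$. Since $\zeta_0<0$, we have $\zeta_0=R_1(z)$ with $0<z<\min\operatorname{supp}\varrho^{(1)}$. Thus $U_1(\zeta_0)>u_1(0)>U_2(\zeta_0)$, and $\Psi$ increases as we move right into the domain.

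Each case is impossible. So $\Psi\le0$, and by symmetry $\Psi=0$.

The last two cases now show that $\partial\Omega_2$ does not meet $\Omega_1$. By symmetry $\Omega_1=\Omega_2$. Then $R_2^{-1}\circ R_1$ is an automorphism of the half-plane of the form $z+o(1)$ at infinity, so $R_1=R_2$. Taking real parts on $i\mathbb R$ gives $u_1=u_2$, so the two measures agree. ∎

## 6. Existence and convergence in Theorem B

Under (H) we have $P''(x)=A(x^2)+2x^2A'(x^2)\ge0$. So Lemma 1 applies at every coupling.

### Finite spectrum

Let $\tau$ be any limit point of $\langle\operatorname{tr}\rangle$. By evenness, $b_k=y=0$. By positivity, $a_k(w)=\int d\mu_k(v)/(w-v)$ for probability measures $\mu_k$ on $[0,K^2]$. Put $\mu=\sum r_k\mu_k$. We will show that $\mu$ has the form stated in the theorem.

**Step 1: regularity.** By Proposition 3,
$$\mathcal E_0(w,\eta)=w\,\mathcal F(w,\eta-\tfrac A2)\,\mathcal F(w,-\eta-\tfrac A2)$$
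is a real polynomial. It is even in $\eta$, with leading term $(-1)^dw\eta^{2d}$. The roots of $\mathcal F(w,\cdot)$ are therefore algebraic functions of $w$. They are locally bounded for $w\ne0$ and are $O(|w|^{-1/2})$ at $0$.

Each $a_k$ is a polynomial in these roots, and $\sum r_ka_k$ is affine in them. So $a_k$ is algebraic and extends continuously from the upper half-plane to $\mathbb R\setminus\{0\}$, and $\mu$ has no atom at $0$. Hence $\mu_k$ and $\mu$ have continuous densities on $(0,\infty)$, which we denote by the same letters.

**Step 2: boundary values.** Fix $v>0$ with $\mu(v)>0$. Write
$$\mathcal F\big(v+i0,\eta-\tfrac12A(v)\big)=f(\eta)+i\pi\mu(v)\,q(\eta)$$
with real polynomials $f$ and $q$. Then $f$ has leading term $(-\eta)^d$, and
$$q(\eta)=\sum_k\frac{r_k\mu_k(v)}{\mu(v)}\prod_{j\ne k}\big(e_j+\tfrac12A(v)-\eta\big)$$
has leading term $(-\eta)^{d-1}$.

All the numbers $e_j+A(v)/2$ are positive. Dividing $q$ by the full product and taking real parts shows that $q$ has no zero with $\operatorname{Re}\eta\le0$. Hence $q(\eta)$ and $q(-\eta)$ are coprime.

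The reality of $\mathcal E_0$ says that $f(\eta)q(-\eta)+f(-\eta)q(\eta)=0$. So $q$ divides $f$ with an odd quotient, which forces $f=-\eta q$. With $\gamma(v)=-A(v)/2+i\pi\mu(v)$, we obtain
$$F(v+i0,\zeta)=(\gamma(v)-\zeta)\sum_k\frac{r_k\mu_k(v)/\mu(v)}{e_k-\zeta},\qquad a_k(v+i0)=(e_k-\gamma(v))\frac{\mu_k(v)}{\mu(v)}.\tag{22}$$
The second formula is the residue of the first at $\zeta=e_k$.

**Step 3: the support.** Let $\zeta\le0$. Then $F(\cdot,\zeta)$ maps the upper half-plane into itself, tends to $1$ at infinity, and is strictly increasing on each real interval outside $\operatorname{supp}\mu$. By (22) and continuity, for every $v\in\operatorname{supp}\mu\setminus\{0\}$,
$$F(v+i0,\zeta)=C\cdot(\gamma(v)-\zeta)\quad\text{for some }C\in\Big[\frac1{e_d-\zeta},\frac1{e_1-\zeta}\Big].\tag{23}$$

Suppose $(v_1,v_2)$ is a component of $\mathbb R\setminus\operatorname{supp}\mu$ with $0<v_2<\infty$. Since there is no atom at $0$, either $v_1=-\infty$ or $v_1>0$. Take $\zeta=-A(v_2)/2$. Then $F(v_1,\zeta)>0=F(v_2,\zeta)$, which contradicts monotonicity. So $\operatorname{supp}\mu$ is an interval $[0,u_*]$.

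Suppose $\mu(v_0)=0$ with $0<v_0<u_*$, and take $\zeta=-A(v_0)/2$. The Puiseux expansion of $F(w,\zeta)$ at $v_0$ begins with a positive power of $w-v_0$. So $\arg F\in[0,\pi]$ is larger just left of $v_0$ than just right of it. But (23) gives $\operatorname{Re}F>0$ on the left and $\operatorname{Re}F<0$ on the right, a contradiction. Hence $\mu>0$ on $(0,u_*)$.

Finally, $F(w,0)>1$ for $w<0$, while $\operatorname{Re}F(v+i0,0)\to0$ as $v\downarrow0$. So the algebraic function $F(\cdot,0)$ has no finite limit at $0$, and it must tend to $\infty$ there. By (23), $\mu(v)\to\infty$ as $v\downarrow0$.

Thus $\mu$ defines a Jordan domain $\Omega$ as in §5.

**Step 4: a quadrature identity.** Let $\zeta<-A(u_*)/2$. Then $F(\cdot,\zeta)$ is positive on $\mathbb R\setminus[0,u_*]$. Its logarithm has bounded imaginary part and vanishes at infinity. By (23),
$$\log F(w,\zeta)=\frac1\pi\int_0^{u_*}\frac{\arg(\gamma(v)-\zeta)}{v-w}\,dv .$$
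Comparing the coefficients of $1/w$ gives
$$\frac1{2\pi i}\int_0^{u_*}\big(f(\gamma(v))-f(\overline{\gamma(v)})\big)\,dv=\sum_kr_kf'(e_k)\tag{24}$$
for $f(\xi)=\log(\xi-\zeta)$.

Differentiating in $\zeta$, we get (24) for all polynomials in $1/(\xi-\zeta)$. The map $\xi\mapsto1/(\xi-\zeta)$ sends $\Omega$ to a bounded Jordan domain. By Mergelyan's theorem, (24) therefore holds for every $f$ that is holomorphic in $\Omega$ and continuous on its closure in the sphere.

**Step 5: the Riemann map.** Let $\tilde R$ be a conformal map of the right half-plane onto $\Omega$ that commutes with conjugation and fixes $\infty$. By Carathéodory's theorem, $\tilde R(it)=\gamma(v(t))$ for a decreasing homeomorphism $v:[0,\infty)\to(0,u_*]$. Since $\operatorname{Re}\tilde R$ is bounded below, the Herglotz representation gives
$$\tilde R(z)=\alpha z-\frac1\pi\int_0^\infty\frac{z\,A(v(t))}{z^2+t^2}\,dt,\qquad\alpha\geq0 .$$
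As $\operatorname{Re}\tilde R$ is unbounded, $\alpha>0$. Rescale $z$ so that $\alpha=1$.

Put $\varepsilon_k=\tilde R^{-1}(e_k)>0$ and $\varrho_k=r_k/\tilde R'(\varepsilon_k)>0$. Define $u$ and $R$ by (9) for $\varrho=\sum\varrho_k\delta_{\varepsilon_k}$. For $\sigma>0$, apply (24) to $f=1/(\tilde R^{-1}+\sigma)$:
$$\frac1\pi\int_0^\infty\frac{t}{t^2+\sigma^2}\,(-dv(t))=\sum_k\frac{\varrho_k}{(\varepsilon_k+\sigma)^2}.$$
The same identity holds with $u(it)$ in place of $v(t)$. To see this, start from
$$\frac1\pi\int_0^\infty\frac{\sigma}{\sigma^2+t^2}\,\frac{2\varepsilon}{\varepsilon^2+t^2}\,dt=\frac1{\varepsilon+\sigma},$$
integrate by parts, and differentiate in $\sigma$.

A Stieltjes transform determines its measure, and both $v(t)$ and $u(it)$ vanish at infinity. Hence $v(t)=u(it)$ and $\tilde R=R$. So $\varrho$ solves (12), and $\pi\mu(u(it))=\operatorname{Im}R(it)$.

**Step 6: the correlation functions.** The function $wa_k(w)$ maps the upper half-plane to the lower one, is positive on $\mathbb R\setminus[0,u_*]$, and tends to $1$. Being algebraic, it has finitely many boundary zeros. By (22), at all other points of $(0,u_*)$ its argument is $-\arctan\frac{\pi\mu(v)}{e_k+A(v)/2}$. As in Step 4, this gives $a_k(w)=a(e_k;w)$.

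By the Cauchy–Schwarz inequality, $f\mapsto\tau(p_k\Phi f(\Phi^2)p_l\Phi)$ is bounded on $L^2(\mu)$. So $Y_{kl}$ is holomorphic off $[0,u_*]$, and §3 gives $G_{kl}=G(e_k,e_l)$.

By Proposition 6, these values do not depend on the limit point $\tau$. This proves (a) and (b) for finite spectrum.

For (c), note that $u$ maps the first quadrant into the upper half-plane. The function $\mathcal F(u(z),R(z))$ is holomorphic there, and by (22) it vanishes on the positive imaginary axis. It therefore vanishes identically. So $R(z_1(w)),\dots,R(z_d(w))$ are the roots of $\mathcal F(w,\cdot)$, which is (5). The proof of Theorem A(c) now applies, with the circle replaced by the contour in (11).

### General spectrum

Choose step functions $\psi_n:[e_-,e_+]\to[e_-,e_+]$ with $|\psi_n(e)-e|\le1/n$, whose jumps are not atoms of $\nu$. The finite case applies to $\psi_n(E_N)$. Blocks with $n_k/N\to0$ drop out of the limit, by the norm bound of Lemma 1 for even $P$.

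Let $\varrho^{(n)}$ be the solution of (12) for $(\psi_n)_*\nu$, with associated functions $u_n,R_n$. By Lemma 5 it has mass at most $1$ and support in $[e_-,\infty)$. Hence $u_n(0)\le2/e_-$, and by Lemma 5 again the support lies in $[e_-,\,e_++\frac12A(2/e_-)]$.

Pass to a weakly convergent subsequence $\varrho^{(n)}\to\varrho$. Using (21) with a fixed loop, we see that $R_n-R$ and $R_n'-R'$ tend to $0$ uniformly on the closed right half-plane. So $\varrho$ solves (12) for $\nu$, and in particular $\varrho\neq0$. Together with Proposition 6, this proves (a).

In the integrals over $v$, substitute $v=u_n(it)$. Uniformly in $n$,
$$|\partial_tu_n(it)|\le C(1+t)^{-3},\qquad \operatorname{Im}R_n(it)\le t+C.$$
By dominated convergence, the moments of $\mu$ converge. So do the functions (10), uniformly for $e\in[e_-,e_+]$ and for $w$ on a fixed thin contour around $[0,2/e_-]$. Hence the right sides in (b) converge as $n\to\infty$.

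For the left sides, compare the measures (1) for $E$ and $E'=\psi_n(E)$. The gradient of their log-density ratio is $\pm N((E-E')\Phi+\Phi(E-E'))$. The Wasserstein bound gives a coupling with
$$\mathbb E\operatorname{tr}(\Phi-\Phi')^2\le C/n^2,$$
uniformly in $N$. By Hölder's inequality and the norm bound of Lemma 1, the left sides in (b) for $E$ and $E'$ differ by $o(1)$ as $n\to\infty$, uniformly in $N$. Letting first $N\to\infty$ and then $n\to\infty$ proves (b). ∎

## 7. Examples

**Quartic.** For $P=\frac\lambda4x^4$ with $\lambda>0$, we have $A=\lambda w$ and
$$R(z)=z-\lambda\sum_k\frac{\varrho_k}{\varepsilon_k+z}.$$
This is the function of [9]. Evaluating (11) by the residue outside the contour gives $G_{kl}=-wa_ka_l/\lambda$ at $w=-(e_k+e_l)/\lambda$.

Let $\hat\varepsilon_l^{\,1},\dots,\hat\varepsilon_l^{\,d}<0$ be the preimages of $e_l$ under $R$ other than $\varepsilon_l$. Put $w=-(\zeta+e_l)/\lambda$ and $\eta=(\zeta-e_l)/2$. Then
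$$w\,a_l(w)\,\mathcal F(w,\zeta)=-\frac{\mathcal E_0(w,\eta)}{r_l\chi_l}$$
is a polynomial in $\zeta$ with leading term $(-\zeta)^d$. Since $\mathcal E_0(u(z),h(z))=0$, it vanishes at the $d$ distinct points $R(-\hat\varepsilon_l^{\,n})$. Setting $\zeta=e_k$ gives
$$G_{kl}=-\frac1{\lambda r_k}\,\frac{\prod_{n=1}^d\big(e_k-R(-\hat\varepsilon_l^{\,n})\big)}{\prod_{j\ne k}(e_k-e_j)}.$$
This is the formula of [9], now proved for the convergent integral and every $\lambda>0$.

**Cubic.** For $P=\frac\lambda3x^3$ we get $R(z)=z-\lambda c/(2z)$. With $C=2\lambda c$, the system (4) reduces to
$$C=-\lambda^2\sum_k\frac{r_k}{\sqrt{e_k^2+C}},$$
the Makeenko–Semenoff equation.

**Sextic.** For $P=\frac\lambda6x^6$ and every $\lambda>0$,
$$R(z)=z-\lambda\sum_k\Big(\frac{\varrho_k^2}{(z+\varepsilon_k)^2}+\frac{2\varrho_k\sigma_k}{z+\varepsilon_k}\Big),\qquad \sigma_k=\frac{\varrho_k}{2\varepsilon_k}+\sum_{j\ne k}\frac{2\varepsilon_j\varrho_j}{\varepsilon_j^2-\varepsilon_k^2}.$$
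For $d=1$, the system (4) becomes $2e_1\sigma_1+10\lambda\sigma_1^3=1$, the classical equation of the sextic one-matrix model.

## References

1. C. Baiocchi, *Su un problema di frontiera libera connesso a questioni di idraulica*, Ann. Mat. Pura Appl. 92 (1972).
2. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
3. G. Borot, R. Wulkenhaar, *A note on BKP for the Kontsevich matrix model with arbitrary potential*, SIGMA 20 (2024), 050.
4. J. Branahl, A. Hock, R. Wulkenhaar, *Blobbed topological recursion of the quartic Kontsevich model I*, Commun. Math. Phys. 393 (2022).
5. E. Brézin, C. Itzykson, G. Parisi, J.-B. Zuber, *Planar diagrams*, Commun. Math. Phys. 59 (1978).
6. P. Di Francesco, C. Itzykson, J.-B. Zuber, *Polynomial averages in the Kontsevich model*, Commun. Math. Phys. 151 (1993).
7. M. Disertori, R. Gurau, J. Magnen, V. Rivasseau, *Vanishing of beta function of non commutative $\Phi^4_4$ theory to all orders*, Phys. Lett. B 649 (2007).
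8. B. Eynard, *Large-N expansion of the 2-matrix model*, JHEP 01 (2003), 051.
9. H. Grosse, A. Hock, R. Wulkenhaar, *Solution of all quartic matrix models*, arXiv:1906.04600.
10. A. Guionnet, É. Maurel-Segala, *Combinatorial aspects of matrix models*, ALEA 1 (2006).
11. G. Hargé, *A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces*, Probab. Theory Related Fields 130 (2004).
12. A. Hock, J. Lindner, R. Wulkenhaar, *Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model*, arXiv:2611.08018.
13. A. Hock, R. Wulkenhaar, *Blobbed topological recursion from extended loop equations*, J. Geom. Phys. 212 (2025), 105457.
14. Yu. Makeenko, G. Semenoff, *Properties of Hermitean matrix models in an external field*, Mod. Phys. Lett. A 6 (1991).
15. A. Matytsin, *On the large-N limit of the Itzykson–Zuber integral*, Nucl. Phys. B 411 (1994).
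16. J. Schürmann, R. Wulkenhaar, *An algebraic approach to a quartic analogue of the Kontsevich model*, arXiv:1912.03979.
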